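\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Int}{int}
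\DeclareMathOperator{\Teich}{Teich}

\begin{document}

\title[Hyperelliptic correspondences by quasiconformal surgery]{Combining Fuchsian groups and Blaschke products on hyperelliptic surfaces by quasiconformal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee and Viswanathan proved that finitely many Fuchsian groups from a class of genus zero orbifold groups, together with finitely many hyperbolic Blaschke products, can be combined in one algebraic correspondence on a hyperelliptic surface. They also proved that the product of the parameter spaces injects into a Hurwitz space. We give short proofs of both theorems. The groups are read off from explicit rational functions, small copies of these models are placed at the zeros of a polynomial, and one invariant Beltrami coefficient is integrated. The argument needs no Bowen--Series maps, David homeomorphisms, critically fixed polynomials or removability theorems.
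\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact Riemann surface of genus at least two has only finitely many non-constant holomorphic self-maps, so any rich holomorphic dynamics on it has to be multi-valued. An \emph{algebraic correspondence} on a compact Riemann surface $\Sigma$ is an algebraic curve $\fC\subset\Sigma\times\Sigma$, read as the rule that sends $z$ to every $w$ with $(z,w)\in\fC$. Its \emph{grand orbits} are the classes of the equivalence relation that it generates.

Bullett and Penrose \cite{BP} found that one correspondence on the sphere can act as the modular group in one region and as a quadratic map in another. Mj and Mukherjee \cite{MM} extended this to a class of genus zero orbifold groups. Mukherjee and Viswanathan \cite{MV} then combined any finite number of groups with any finite number of Blaschke products, on surfaces of unbounded genus. In this paper we reprove the two main theorems of \cite{MV} with classical tools.

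\subsection{Combining the dynamical systems}
Let $\cF$ be the class of finite area hyperbolic orbifolds of genus zero having at most two cone points of order $2$ and at most one cone point of higher order. A Blaschke product of degree at least two is \emph{hyperbolic} if it has an attracting fixed point in the unit disk $\D$. A conformal involution $\eta$ of $\Sigma$ is \emph{hyperelliptic} if $\Sigma/\langle\eta\rangle$ is a sphere; as in \cite{MV}, genera $0$ and $1$ are allowed. Given $\eta$ and a meromorphic function $\cR$ on $\Sigma$, we put
\begin{equation}\label{corr_eq}
\fC:=\overline{\{(z,w)\in\Sigma\times\Sigma:\ \cR(w)=\cR(\eta(z)),\ w\neq\eta(z)\}}.
\end{equation}

\begin{thmx}\label{thm_A}
Let $G_1,\dots,G_l$ be Fuchsian groups with $\D/G_i\in\cF$, and let $B_1,\dots,B_r$ be hyperbolic Blaschke products. There are a compact connected Riemann surface $\Sigma$, a hyperelliptic involution $\eta$, a meromorphic function $\cR:\Sigma\to\Chat$, and disjoint $\eta$-invariant open sets $\tT_1,\dots,\tT_l,\tV_1,\dots,\tV_r$ such that the correspondence \eqref{corr_eq} has the following properties.
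\begin{enumerate}[leftmargin=8mm]
\item The branches of $\fC\cap(\tT_i\times\tT_i)$ generate a properly discontinuous group $\langle\eta,\tau_i\rangle$ of conformal automorphisms of $\tT_i$, whose orbits are the intersections of $\tT_i$ with the grand orbits of $\fC$. This group is transitive on the components of $\tT_i$, and the action of the stabilizer of a component is conformally conjugate to that of $G_i$ on $\D$. In particular, $\tT_i/\fC\cong\D/G_i$ as orbifolds.
\item $\tV_j$ has two components. A forward branch of $\fC$ maps one of them onto itself, a backward branch maps the other onto itself, and both branches are conformally conjugate to $B_j|_{\D}$.
\end{enumerate}
If $l\geq1$, the surface $\Sigma$ can be taken to have genus $l-1$.
\end{thmx}

\subsection{Combining the parameter spaces}
Let $\cB_d$ be the space of Blaschke products of degree $d\geq 2$ that fix $0$ and $1$. Every hyperbolic Blaschke product is conjugate to one of these. Following \cite[\S7]{MV}, the Hurwitz space $\mathcal H^{\mathrm{hyp}}_{g,d,q}$ consists of triples $(\Sigma,\eta,\cR)$ as above, with $\Sigma$ of genus $g$ and $\cR$ of degree $d$, together with $q$ distinct ordered marked points on $\Sigma$. Two of them are identified if there are a biholomorphism $M:\Sigma\to\Sigma'$ respecting the markings and a M\"obius map $L$ with
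\begin{equation}\label{equiv_eq}
M\circ\eta=\eta'\circ M,\qquad \cR'\circ M=L\circ\cR .
\end{equation}

\begin{thmx}\label{thm_B}
Let $\D/G_1,\dots,\D/G_l\in\cF$ and $d_1,\dots,d_r\geq2$. For suitable $g,d,q$ there is an injective map
$$
\mathfrak B:\ \prod_{i=1}^l\Teich(\D/G_i)\times\prod_{j=1}^r\cB_{d_j}\longrightarrow\mathcal H^{\mathrm{hyp}}_{g,d,q}
$$
such that the correspondence defined by $\mathfrak B(t)$ combines, in the sense of Theorem~\ref{thm_A}, the groups and Blaschke products represented by $t$.
\end{thmx}

\subsection{Outline of the proofs}
For each signature in $\cF$, a function of the form
$$
R(u)=u\Big(1+\frac{1}{(np-1)u^p}\Big)^n
$$
and an involution of the sphere already define a correspondence that contains a Fuchsian group of that signature (Section~\ref{model_sec}). The same data give a map $S$, holomorphic outside a Jordan domain, with a multiple pole at infinity. Each Blaschke product is represented by a polynomial, which also has a multiple pole at infinity.

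Seen from far away, each of these maps looks like a power map, and so does a polynomial near a multiple zero. We may therefore insert small copies of all the models at the zeros of one polynomial, using a cut-off function (Section~\ref{glue_sec}). No orbit meets the cut-off region twice, so there is an invariant Beltrami coefficient, and we choose it to give the groups their prescribed moduli. Two copies of the sphere with the Jordan domains removed are then joined to form $\Sigma$ (Section~\ref{corr_sec}). Theorem~\ref{thm_B} follows because the basin of infinity can be recognized from $\eta$ and $\cR$ (Section~\ref{hurwitz_sec}).

\subsection{Relation to earlier work}

\subsubsection*{What is simplified}
The proof in \cite{MV} encodes each group by a factor Bowen--Series map and glues it into a Fatou component of a critically fixed polynomial. This matches parabolic points with repelling ones, so the gluing is not quasisymmetric. It requires the David extension and surgery theory of \cite{LMMN}, along with removability results for boundaries of John domains. A separate argument then shows that the welded surface has finite type. The later papers \cite{LMM1,LMM2} enlarge the class of groups, treating one group at a time, and also use David surgery for groups with cusps.

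Here the behavior at the cusps is already present in the formula for $R$, and the models are glued far from their limit sets. Ordinary quasiconformal maps therefore suffice. The surface $\Sigma$ is compact by construction, with explicit charts along its seams.

\subsubsection*{What is borrowed}
The function $R$ is a quotient of the map that uniformizes the exterior of a hypocycloid. The associated Schwarz reflection was studied in \cite{LLMM} for the deltoid and in \cite[\S3]{LaMM} in general; the latter paper also deforms it quasiconformally. The passage to a quotient by rotations, the Fuchsian groups of Section~\ref{model_sec}, and their recovery through an automorphism $\tau$ come from \cite{MM,MV}. We claim no novelty for the one-group model, but we verify it from scratch.

Doubling a domain along a boundary involution is the idea of \cite{LLM,MV}, modeled on the Schottky double \cite{Gus}. Labeling components by marked points also follows \cite{MV}. Interpolation on a non-recurrent set is a standard principle \cite{DH,Shi}. Related surgeries appear in \cite{BH} for correspondences and in \cite{LM,RM} for multiply connected quadrature domains. Keeping the pieces apart is in the spirit of Klein's combination theorem; compare \cite{Bul}. Our contribution is to assemble these ideas into a proof of Theorems~\ref{thm_A} and~\ref{thm_B}.

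\subsubsection*{How the correspondences differ}
Our correspondences are not those of \cite{MV}. The regions carrying different groups and maps have disjoint closures here, and for $l\geq1$ the degree of $\cR$ exceeds the one in the proof of \cite{MV} by $l+r-1$. Neither theorem prescribes these features. We do not reprove the intermediate result \cite[\S3]{MV} on matings with a given subhyperbolic rational map, which our route makes unnecessary. As in \cite{MV}, Theorem~\ref{thm_B} asserts injectivity and makes no claim about continuity.

\section{Preliminaries}

We write $\Delta:=\Chat\setminus\D$. Let $S$ be a continuous self-map of $\Chat$ with $|S(x)|\geq2|x|$ near $\infty$. Then $\cA(S)$ denotes the open set of points whose orbits tend to $\infty$, and $\cK(S)$ denotes its compact complement. Iterates are written $S^{\circ s}$; ordinary exponents on scalar functions denote powers.

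\subsection{Beltrami coefficients}
We use the measurable Riemann mapping theorem in the following form \cite{BF}. A Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$ on a Riemann surface defines a new complex structure. A quasiregular map $g$ is holomorphic from the structure $g^*\mu$ to the structure $\mu$. On $\Chat$, there is a quasiconformal homeomorphism fixing $\infty$ that carries the structure $\mu$ to the standard one.

\subsection{Fuchsian groups}\label{fuchs_subsec}
Let $Q$ be a convex hyperbolic polygon of finite area whose angles are zero or integer submultiples of $\pi$. By Poincar\'e's theorem, the reflections in its sides generate a discrete group with fundamental domain $Q$ \cite[\S7.1]{Rat}. The quotient of $\D$ by the orientation-preserving subgroup is the double of $Q$. This is a sphere with a puncture for each ideal vertex and a cone point of order $k$ for each angle $\pi/k$.

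If $\Gamma$ and $G$ are Fuchsian groups of finite coarea with the same signature, then $G=\psi\Gamma\psi^{-1}$ for a quasiconformal homeomorphism $\psi$ of $\D$. (Lift a diffeomorphism of the quotients that is conformal near the punctures and cone points.) The Beltrami coefficient $\mu_\psi$ is $\Gamma$-invariant. The space $\Teich(\D/G)\cong\Teich(\D/\Gamma)$ is the set of representations $\gamma\mapsto\psi\gamma\psi^{-1}$ of $\Gamma$ into $\operatorname{Aut}(\D)$, with $\psi$ quasiconformal, up to conjugation in $\operatorname{Aut}(\D)$; see \cite{Gar}.

\subsection{Blaschke products}
A polynomial-like map is a proper holomorphic map $U\to U'$ of degree $d\geq2$ between topological disks $U\Subset U'$. The straightening theorem \cite{DH} says that, near its filled Julia set, it is conjugate to a polynomial of degree $d$ by a quasiconformal map whose dilatation vanishes almost everywhere on that set. The following consequence is well known.

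\begin{lem}\label{blaschke_lem}
For $B\in\cB_d$ there are a polynomial $S$ of degree $d$ and a conformal isomorphism $\chi:\D\to V:=\Int\cK(S)$ with $S\circ\chi=\chi\circ B$.
\end{lem}

\begin{proof}
The map $B$ has no critical value on $\bS$, and $|B(z)|>|z|$ for $1<|z|<\infty$ by the Schwarz lemma. If $U'=\{|z|<\rho\}$ with $\rho>1$ close to $1$, then $B:B^{-1}(U')\to U'$ is polynomial-like with filled Julia set $\overline{\D}$. Straighten it.
\end{proof}

\section{An explicit model for one group}\label{model_sec}

Fix an orbifold in $\cF$ with $c$ punctures and $b\leq2$ cone points of order two. Let $n$ be the order of its remaining cone point, with $n=1$ if there is none. Set
$$
p:=2c-2+b,\qquad N:=np,\qquad m:=N-1 .
$$
The orbifold Euler characteristic is $1/n-p/2<0$. Hence $N\geq3$ and $c\geq1$. Put $\eps:=1$ if $b=2$, and $\eps:=0$ otherwise. Finally, let
$$
\zeta:=e^{2\pi i/N},\qquad\omega:=\zeta^p,\qquad\kappa(z):=\zeta^{\eps}\overline z,\qquad\iota(z):=1/\overline z .
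$$
We also write $\omega$ for the rotation $z\mapsto\omega z$. The \emph{symmetries} are the elements of the dihedral group generated by $z\mapsto\zeta z$ and $z\mapsto\overline z$.

\subsection{The hypocycloid}
The rational function
$$
f(z):=z+\frac{1}{mz^m}
$$
has degree $N$ and commutes with the symmetries. Its critical values are $\infty$ and the \emph{cusps} $f(\zeta^k)=\zeta^kN/m$. It is injective on $\Delta$, because
$$
f(z)-f(w)=(z-w)\Big(1-\frac1m\sum_{j=1}^m z^{-j}w^{j-m-1}\Big),
$$
and for $|z|,|w|\geq1$ the last factor vanishes only if all $m\geq2$ summands equal $1$, which forces $z=w$. So $H:=\Chat\setminus f(\Delta)$ is a Jordan domain bounded by $f(\bS)$. By injectivity and symmetry, only real points of $\Delta$ have real images, and it follows that $[0,N/m)\subset H$.

Define the Schwarz reflection $\sigma$, extended to the whole sphere, by
$$
\sigma\circ f=f\circ\iota\ \text{ on }\Delta,\qquad \sigma=\mathrm{id}\ \text{ on }\overline H .
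$$
It is continuous, commutes with the symmetries, and satisfies $\sigma(w)\sim\overline w^{\,m}/m$ at $\infty$. Since $\cK(\sigma)$ is completely invariant under $\sigma$, the set $f^{-1}(\cK(\sigma))$ is $\iota$-invariant. Let $\Omega$ be the component of $\Int\cK(\sigma)$ containing $H$; it is preserved by the symmetries. For $k\in\Z/N\Z$, the $k$-th \emph{sector} is $\{2\pi k/N<\arg z<2\pi(k+1)/N\}$, and $I_k$ is its intersection with $\bS$.

\begin{lem}\label{omega_lem}
The domain $\Omega$ is simply connected and misses the ray $[N/m,\infty)$. Its preimage under $f$ consists of $N$ domains $\Omega_k$, one in each sector, and $f:\Omega_k\to\Omega$ is conformal. Moreover, $I_k\subset\Omega_k$ and $\iota(\Omega_k)=\Omega_k$.
\end{lem}

\begin{proof}
Let $W\subset\cA(\sigma)$ be a connected open neighborhood of $\infty$. Each component of $f^{-1}(W)$ misses $\bS$ and contains one of the poles $0,\infty$ of $f$. So $f^{-1}(W)\cap\D$ is connected, and hence so is $\sigma^{-1}(W)=f(\iota(f^{-1}(W)\cap\D))$. By induction, $\cA(\sigma)$ is a union of connected sets containing $\infty$. Thus $\overline{\cA(\sigma)}$ is connected, and its complementary component $\Omega$ is simply connected.

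For $t>1$ we have
$$
\sigma(f(t))-f(t)=\frac{t^m-t^{-m}}{m}-(t-t^{-1})>0 .
$$
So $\sigma(x)>x$ for $x>N/m$, and the ray $f((0,\infty))=[N/m,\infty)$ lies in $\overline{\cA(\sigma)}$. By symmetry, $\Omega$ contains no critical value of $f$, and $f^{-1}(\Omega)$ misses the boundaries of the sectors. Hence $f^{-1}(\Omega)$ has $N$ components, each mapped conformally onto $\Omega$ and each containing one zero of $f$. The zeros, given by $z^N=-1/m$, lie one in each sector.

Let $z_0\in I_k$. As $f$ is injective both near $z_0$ and on the compact set $\Delta$, it maps the points of $\overline\D$ near $z_0$ into $\overline H\subset\cK(\sigma)$. By $\iota$-invariance, $f^{-1}(\cK(\sigma))$ contains a full neighborhood of $z_0$. So $f(z_0)\in\overline H\cap\Int\cK(\sigma)\subset\Omega$, and $z_0\in\Omega_k$. Finally, $\Omega_k$ is a component of the $\iota$-invariant set $\Int f^{-1}(\cK(\sigma))$ and contains fixed points of $\iota$. Hence $\iota(\Omega_k)=\Omega_k$.
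\end{proof}

\subsection{The Fuchsian group}
Let $\phi:\D\to\Omega$ be the Riemann map with $\phi(0)=0$ and $\phi'(0)>0$. It commutes with the symmetries. Set
$$
\Phi_k:=(f|_{\Omega_k})^{-1}\circ\phi,\qquad\rho_k:=\Phi_k^{-1}\circ\iota\circ\Phi_k,\qquad
\Gamma:=\langle\,\omega,\ \kappa\rho_k:k\in\Z/N\Z\,\rangle .
$$

\begin{lem}\label{signature_lem}
$\Gamma$ is a Fuchsian group, and $\D/\Gamma$ has the signature of the given orbifold.
\end{lem}

\begin{proof}
Each $\rho_k$ is an anticonformal involution of $\D$, so it is the reflection in a geodesic, namely $\phi^{-1}(f(I_k))$. These $N$ disjoint geodesics form the boundary in $\D$ of the domain $\Pi:=\phi^{-1}(H)$. Suppose that $\Pi$ were adjacent to an arc of $\bS$. As $w$ approaches this arc, $\phi(w)$ can accumulate only on $\overline H\setminus\Omega$, which is the set of cusps. Then $\phi^N-(N/m)^N$ would tend to $0$ along the arc and so vanish identically, which is absurd. Thus $\Pi$ is an ideal $N$-gon. It is invariant under the symmetries, and it contains $[0,1)$ because $\phi([0,1))\subset[0,N/m)\subset H$. Its vertices are therefore the $N$-th roots of unity.

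Let $Q$ be the part of $\Pi$ in the wedge $\eps\pi/N\leq\arg w\leq(\eps+p)\pi/N$, whose edges lie on the mirrors of $\kappa$ and $\omega\kappa$. The radius of argument $j\pi/N$ ends at a vertex of $\Pi$ if $j$ is even, and crosses a side orthogonally if $j$ is odd. The interval $[\eps,\eps+p]$ contains $c$ even integers, and $b$ of its endpoints are odd. So $Q$ has $c$ ideal vertices, $b$ right angles, and the angle $\pi/n$ at $0$ (which is not a vertex when $n=1$).

The wedge is a fundamental domain for $\langle\kappa,\omega\rangle$, and this group permutes the sides of $\Pi$. Hence the reflections in the sides of $Q$ generate the same group as $\kappa$, $\omega\kappa$ and all the $\rho_k$. Its orientation-preserving subgroup is $\Gamma$, and Section~\ref{fuchs_subsec} applies.
\end{proof}

\subsection{The quotient by rotations}
Define $R$, $\eta$ and $S$ by
$$
R(z^n)=f(z)^n,\qquad\eta(z^n)=(\kappa\iota(z))^n,\qquad S(w^n)=(\kappa\sigma(w))^n .
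$$
Explicitly, $R(u)=u(1+u^{-p}/m)^n$ and $\eta(u)=\zeta^{n\eps}/u$. For the modular group, these are $(u+\frac12)^3/u^2$ and $1/u$.

Let $T^0\subset T$ be the images of $H\subset\Omega$ under $w\mapsto w^n$. Since $f$ is injective on $\Delta$ and commutes with $\omega$, the map $R$ is injective on $\Delta$. So $T^0=\Chat\setminus R(\Delta)$ is a Jordan domain, which we call the \emph{hole}. The continuous map $S$ acts on $\overline{T^0}$ as the involution $x\mapsto\zeta^{n\eps}\overline x$, and
\begin{equation}\label{S_eq}
S\circ R=R\circ\eta\quad\text{on }\Delta .
\end{equation}
Thus $S$ is holomorphic on $\C\setminus\overline{T^0}$, with a pole of order $m\geq2$ at $\infty$. The preimage of $\cK(S)$ under $w\mapsto w^n$ is $\cK(\kappa\sigma)=\cK(\sigma)$. Hence $T$ is a component of $\Int\cK(S)$.

Put $\xi:=\phi^n$ and $\Psi_k:=\Phi_k^n$. The map $\xi:\D\to T$ is the quotient by $\langle\omega\rangle$. The power map is injective on each sector, so each $\Psi_k$ is univalent. The disk $\Psi_k(\D)$ depends only on $k$ modulo $p$, and these $p$ disjoint disks are the components of
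$$
\tT:=R^{-1}(T).
$$
The maps $\omega$ and $\kappa$ commute with $f$ and $\phi$, and send sector $k$ to sectors $k+p$ and $\eps-k-1$ respectively. So $\omega\Phi_k=\Phi_{k+p}\,\omega$ and $\kappa\Phi_k=\Phi_{\eps-k-1}\,\kappa$. Together with $\iota\Phi_k=\Phi_k\rho_k$, this gives
\begin{equation}\label{chart_eq}
R\circ\Psi_k=\xi,\qquad\Psi_{k+p}\circ\omega=\Psi_k,\qquad\eta\circ\Psi_k=\Psi_{\eps-k-1}\circ\kappa\rho_k .
\end{equation}
In particular $\eta(\tT)=\tT$, and hence $S(T)\subset T$.

\begin{prop}\label{model_prop}
\leavevmode
\begin{enumerate}[leftmargin=8mm]
\item The rule $\tau\circ\Psi_k=\Psi_{k+1}$ defines a conformal automorphism $\tau$ of $\tT$ of order $N$. Its orbits are the fibers of $R:\tT\to T$, and those outside $R^{-1}(0)$ have $N$ points.
\item The group $\langle\eta,\tau\rangle$ acts properly discontinuously on $\tT$ and transitively on its components. The stabilizer of $\Psi_0(\D)$ acts faithfully on this disk, and $\Psi_0$ conjugates $\Gamma$ to that action.
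\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{chart_eq}, $\Psi_k(w)=\Psi_{k'}(w')$ exactly when $(k',w')=(k+jp,\omega^jw)$ for some $j$. So $\tau$ is well defined. The fiber of $R$ over $\xi(w)$ consists of the points $\Psi_k(w)$, $k\in\Z/N\Z$, and these are distinct when $w\neq0$.

(2) Already $\tau$ is transitive on the components. By \eqref{chart_eq} and induction on word length, every $g\in\langle\eta,\tau\rangle$ satisfies $g\Psi_0=\Psi_k\gamma$ for some $k$ and some $\gamma\in\Gamma$. If $g$ preserves $\Psi_0(\D)$, then $k=jp$ for some $j$, and $g\Psi_0=\Psi_0\,\omega^{-j}\gamma$. Conversely, all generators of $\Gamma$ occur, since
$$
\tau^{-p}\,\Psi_0=\Psi_0\,\omega,\qquad\tau^{k+1-\eps}\eta\tau^k\,\Psi_0=\Psi_0\,\kappa\rho_k .
$$

For faithfulness, let $X:=\tT\setminus\overline\D$ and $Y:=R^{-1}(T^0)\subset\D$. The set $Y$ is $\tau$-invariant and meets every component of $\tT$. As $R$ is injective and non-zero on $\Delta$, part (1) gives $\tau^k(X)\subset\D$ for $0<k<N$. Also $\eta(\tT\cap\D)=X$. Hence a reduced word in $\eta$ and $\tau$ that involves $\eta$ maps $Y$ into some $\tau^k(X)$, which is disjoint from $Y$. Such a word fixes no component pointwise, and by (1) neither does a non-trivial power of $\tau$. Proper discontinuity follows, because $\Gamma$ is Fuchsian and the stabilizer has finite index.
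\end{proof}

\section{Gluing the models}\label{glue_sec}

Let $G_1,\dots,G_l$ and $B_j\in\cB_{d_j}$, $1\leq j\leq r$, be given. We assume $l\geq1$. If no group is given, we add the modular group, whose Teichm\"uller space is a point, and ignore it afterwards.

For $i\leq l$, apply Section~\ref{model_sec} to the signature of $G_i$, and attach the index $i$ to the resulting objects. Choose a quasiconformal map $\psi_i$ with $\psi_i\Gamma_i\psi_i^{-1}=G_i$. For $j\leq r$, let $S_{l+j}$, $\chi_j$ and $V_j$ be given by Lemma~\ref{blaschke_lem}, and put $m_{l+j}:=d_j$. Each of $S_1,\dots,S_{l+r}$ is then a continuous self-map of $\C$ that is holomorphic near infinity, with a pole of order $m_i\geq2$ there.

\subsection{Interpolation}

\begin{lem}\label{glue_lem}
After conjugating each $S_i$ by an affine map, there are round disks $D_1,\dots,D_{l+r}\subset\D$ with disjoint closures and a continuous map $F:\C\to\C$ such that:
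\begin{enumerate}[leftmargin=8mm]
\item $\cK(S_i)\subset D_i$, and $F=S_i$ on $D_i$;
\item $F$ is quasiregular near $\C\setminus\bigcup D_i$, and outside $\D$ it is a polynomial of degree $\sum m_i$;
\item $|F(x)|\geq2+2|x|$ for $x\notin\bigcup D_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose distinct points $a_i\in\D$, and let $P(x):=\prod(x-a_i)^{m_i}$. Write $P(x)\sim\alpha_i(x-a_i)^{m_i}$ at $a_i$, and $S_i(x)\sim\beta_ix^{m_i}$ at $\infty$. For $\lambda>0$ choose $t_i\in\C$ with $\beta_it_i^{1-m_i}=\lambda\alpha_i$, and put
$$
S_i^\lambda(x):=a_i+t_i\,S_i\Big(\frac{x-a_i}{t_i}\Big).
$$
As $\lambda\to\infty$ we have $t_i\to0$. So $\cK(S_i^\lambda)$ shrinks to $a_i$, and $\lambda^{-1}S_i^\lambda\to\alpha_i(x-a_i)^{m_i}$ locally uniformly on $\C\setminus\{a_i\}$. Near any given compact subset of $\C\setminus\{a_i\}$, these maps are holomorphic for large $\lambda$.

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\delta>0$ so small that the disks $\{|x-a_i|\leq2\delta\}$ are disjoint and lie in $\D$. Set $D_i:=\{|x-a_i|<\delta\}$ and
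$$
F:=\lambda P+\sum_i\theta\big(|x-a_i|/\delta\big)\,\big(S_i^\lambda-\lambda P\big).
$$
Use the coordinate $y=(x-a_i)/\delta$ on the annulus $1\leq|y|\leq2$, and divide all functions by $\lambda\alpha_i\delta^{m_i}$. If $\delta$ is small and $\lambda$ is then taken large, both $\lambda P$ and $S_i^\lambda$ become as $C^1$-close to $y^{m_i}$ as we wish. The same is then true of $F$. So on this compact annulus $F$ is an orientation-preserving local diffeomorphism, with $|F|\geq\lambda|\alpha_i|\delta^{m_i}/2$.

Outside the annuli and the disks $D_i$ we have $F=\lambda P$, and there $|P(x)|/(1+|x|)$ is bounded away from zero. With $\delta$ fixed, all three assertions therefore hold for large $\lambda$.
\end{proof}

From now on $S_i$ denotes the conjugated map. We move $T_i^0$, $T_i$, $V_j$ by the corresponding affine maps, and post-compose $R_i$, $\xi_i$, $\chi_j$ with them. Relations \eqref{S_eq} and \eqref{chart_eq} are unaffected. Set $F(\infty)=\infty$ and
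$$
\cD:=\Chat\setminus\bigcup_{i\leq l}\overline{T_i^0}.
$$
This is a sphere with $l$ disjoint closed Jordan disks removed. The map $F$ is quasiregular on $\cD$, and it is an involution on each boundary curve.

\subsection{The invariant Beltrami coefficient}

\begin{lem}\label{beltrami_lem}
There is a Beltrami coefficient $\mu$ on $\Chat$ with $\|\mu\|_\infty<1$ such that $F^*\mu=\mu$ on $\cD$, $\xi_i^*\mu=\mu_{\psi_i}$ for all $i\leq l$, and $\mu=0$ on each $V_j$.
\end{lem}

\begin{proof}
The coefficient $\mu_{\psi_i}$ is invariant under $\omega_i\in\Gamma_i$, so it descends through $\xi_i$ to a coefficient $\mu$ on $T_i$. Then $R_i^*\mu$ equals $\mu_{\psi_i}$ in every chart $\Psi_{i,k}$. By \eqref{chart_eq} it is $\eta_i$-invariant, and by \eqref{S_eq} this gives $F^*\mu=\mu$ on $T_i\cap\cD$. Put $\mu=0$ on $\Delta$.

We have now defined an invariant coefficient almost everywhere on the forward invariant set $E:=\Delta\cup\bigcup_i\big(T_i\cup\overline{T_i^0}\big)$, which contains $\Chat\setminus\cD$. At points whose orbits first enter $E$ at time $s\geq1$, define $\mu$ by pulling back under $F^{\circ s}$. At all other points put $\mu=0$; these include the points of each $V_j$.

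The map $F$ is holomorphic on $\cD\cap\bigcup D_i$, and it sends every point outside $\bigcup D_i$ into $\Delta$. So each pullback involves at most one non-holomorphic step, and orbits that never enter $E$ involve none. Hence $\mu$ is invariant on $\cD$, and $\|\mu\|_\infty<1$.
\end{proof}

\section{The correspondence on a hyperelliptic surface}\label{corr_sec}

\subsection{The surface}
Let $\Sigma$ be the quotient of $\overline\cD\times\{+,-\}$ by the identifications $(x,+)=(F(x),-)$ for $x\in\partial\cD$. It is a closed connected surface of Euler characteristic $2(2-l)$. Since $F$ is an involution on $\partial\cD$, the formulas
$$
\eta(x,\pm):=(x,\mp),\qquad\cR_0(x,+):=x,\qquad\cR_0(x,-):=F(x)
$$
define continuous maps $\eta:\Sigma\to\Sigma$ and $\cR_0:\Sigma\to\Chat$.

We first give $\Sigma$ an auxiliary complex structure. On $\cD\times\{\pm\}$ we use the coordinate $x$. Along the $i$-th seam we use the coordinate $u$ of the $i$-th model. That is, we put $U_i:=\Delta\cap R_i^{-1}(D_i)$ and embed the open neighborhood $U_i\cup\eta_i(U_i)$ of $\bS$ in $\Sigma$ by
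$$
u\longmapsto\begin{cases}(R_i(u),+),&u\in U_i,\\ (R_i(\eta_i(u)),-),&u\in\eta_i(U_i).\end{cases}
$$
By \eqref{S_eq}, the two formulas agree on $\bS$, and in this chart
$$
\eta=\eta_i,\qquad\cR_0=R_i .
$$
The transition maps are holomorphic. So $\Sigma$ is a Riemann surface of genus $l-1$, the involution $\eta$ is conformal, and $\cR_0$ is quasiregular. The chart contains $\tT_i$, because $\tT_i$ is $\eta_i$-invariant and $T_i\subset D_i$. We regard $\tT_i$ as a subset of $\Sigma$.

The coefficient $\cR_0^*\mu$ equals $\mu$ on $\cD\times\{+\}$, and it equals $F^*\mu=\mu$ on $\cD\times\{-\}$. The seams have measure zero, so $\cR_0^*\mu$ is $\eta$-invariant. From now on $\Sigma$ carries the complex structure defined by $\cR_0^*\mu$. Let $h$ be a quasiconformal homeomorphism of $\Chat$ that integrates $\mu$ and fixes $\infty$. Then $\eta$ is conformal and
$$
\cR:=h\circ\cR_0
$$
is meromorphic. Its only poles are $(\infty,\pm)$, so $\deg\cR=1+\sum_{i=1}^{l+r}m_i$. The involution $\eta$ has two fixed points on each seam and no others. By the Riemann--Hurwitz formula $\Sigma/\langle\eta\rangle$ is a sphere, so $\eta$ is hyperelliptic.

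\subsection{Recovering the groups and the maps}
Since $h$ is injective, $\cR$ and $\cR_0$ define the same set $\fC$ in \eqref{corr_eq}. Let $\approx$ be the equivalence relation on $\Chat$ generated by $\cR_0(z)\approx\cR_0(\eta(z))$ for $z\in\Sigma$. Equivalently, it is generated by $x\approx F(x)$ for $x\in\overline\cD$. Two points are thus equivalent exactly when their forward orbits under the partially defined map $F|_{\overline\cD}$ meet.

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Put $\tV_j:=V_j\times\{+,-\}$. The sets $\tT_i$ and $\tV_j$ are $\eta$-invariant. They are disjoint because $\cR_0$ maps them to the disjoint sets $T_i$ and $V_j$.

(1) The map $\tau_i$ preserves $\cR_0$, so it is conformal on $\tT_i\subset\Sigma$. By Proposition~\ref{model_prop}(1), $\fC\cap(\tT_i\times\tT_i)$ is the union of the graphs of $\tau_i^k\eta$ for $0<k<N_i$. As $N_i\geq3$, these maps include $\tau_i\eta$ and $\tau_i^2\eta$, so they generate $\langle\eta,\tau_i\rangle$. We have $\Psi_{i,0}^*\cR_0^*\mu=\xi_i^*\mu=\mu_{\psi_i}$, and therefore
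$$
\Psi_{i,0}\circ\psi_i^{-1}:\D\longrightarrow\Sigma
$$
is a conformal map onto a component of $\tT_i$. By Proposition~\ref{model_prop}(2), it conjugates $G_i=\psi_i\Gamma_i\psi_i^{-1}$ to the stabilizer of that component. The same proposition gives proper discontinuity and transitivity.

It remains to see that branches leaving $\tT_i$ create no further identifications. If $z,z'\in\tT_i$ lie in one grand orbit of $\fC$, then $\cR_0(z)\approx\cR_0(z')$. So the forward orbits of these two points under $F|_{\overline\cD}$ meet, and both orbits stay in $T_i$. For $x\in T_i\cap\overline\cD$, the points $(x,+)$ and $\eta(x,+)$ of $\tT_i$ lie over $x$ and $F(x)$. Since the fibers of $\cR_0|_{\tT_i}$ are $\tau_i$-orbits, it follows that $z$ and $z'$ lie in one $\langle\eta,\tau_i\rangle$-orbit.

(2) For $x\in V_j$ we have $\cR_0(F(x),+)=F(x)=\cR_0(x,-)$. Hence $(x,+)\mapsto(F(x),+)$ is a forward branch of $\fC$, and $(x,-)\mapsto(F(x),-)$ is a backward branch. Since $\mu=0$ on $V_j$, the maps
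$$
\chi_j^\pm(w):=(\chi_j(w),\pm)
$$
are conformal from $\D$ onto the two components of $\tV_j$. They conjugate $B_j$ to these branches.
\end{proof}

\begin{remark}
The construction allows $S_{l+j}$ to be any polynomial of degree at least two. The coefficient $\mu$ vanishes on its filled Julia set, so a forward branch of $\fC$ is hybrid equivalent to that polynomial.
\end{remark}

\section{The injection into a Hurwitz space}\label{hurwitz_sec}

\subsection{Marked surfaces}
For each parameter $t$ in Theorem~\ref{thm_B}, choose maps $\psi_i$ representing its Teichm\"uller coordinates, and carry out Sections~\ref{glue_sec} and~\ref{corr_sec}. On the resulting surface, mark the following distinct points, in a fixed order:
$$
(\infty,+),\qquad\Psi_{i,k}(\tfrac12)\quad(i\leq l,\ k\in\Z/N_i\Z),\qquad\chi_j^+(0),\ \chi_j^+(\tfrac12)\quad(j\leq r).
$$
This defines $\mathfrak B(t)\in\mathcal H^{\mathrm{hyp}}_{g,d,q}$, where
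$$
g=l-1,\qquad d=1+\sum_{i\leq l}(N_i-1)+\sum_{j\leq r}d_j,\qquad q=1+2r+\sum_{i\leq l}N_i .
$$
These numbers do not depend on $t$. We show that $\mathfrak B$ is injective whatever choices were made.

\subsection{Recovering the parameter}

\begin{lem}\label{intrinsic_lem}
The set $\cA(F)$ consists of the points whose $\approx$-class has $\infty$ in its closure. Each $T_i$ and each $V_j$ is a component of $\Int\cK(F)$.
\end{lem}

\begin{proof}
The set $\cA(F)$ is a neighborhood of $\infty$ and a union of $\approx$-classes, so no class outside it approaches $\infty$. It lies in $\cD$, so each of its points is equivalent to all of its iterates, and these tend to $\infty$.

By Lemma~\ref{glue_lem}, $\bigcup\cK(S_i)\subset\cK(F)\subset\bigcup D_i$. Let $C\subset\cK(F)$ be connected and meet $\cK(S_i)$. Every $F^{\circ s}(C)$ is a connected subset of $\cK(F)$ meeting $\cK(S_i)$, and so lies in $D_i$. Thus $F^{\circ s}=S_i^{\circ s}$ on $C$ for all $s$, and $C\subset\cK(S_i)$. It follows that the components of $\Int\cK(S_i)$ are components of $\Int\cK(F)$.
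\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
The dynamical assertion was proved in Section~\ref{corr_sec}. Suppose that $\mathfrak B(t)=\mathfrak B(t')$, and use primes for the objects attached to $t'$. Take $M$ and $L$ as in \eqref{equiv_eq}, and put $L_0:=(h')^{-1}\circ L\circ h$. Then $\cR_0'\circ M=L_0\circ\cR_0$. The homeomorphism $L_0$ carries $\approx$ to $\approx'$, and it fixes $\infty$ because of the first marked point. By Lemma~\ref{intrinsic_lem}, $L_0(\cK(F))=\cK(F')$.

The map $\cR_0$ sends $\Psi_{i,k}(\D)$ properly onto $T_i$, and $\chi_j^+(\D)$ properly onto $V_j$. By the same lemma, these disks are components of $\cR_0^{-1}(\Int\cK(F))$. Each contains a marked point, so $M$ maps it onto its primed counterpart.

Fix $i\leq l$ and drop it from the notation. The homeomorphisms $v_k:=(\Psi_k')^{-1}\circ M\circ\Psi_k$ of $\D$ fix $\frac12$ and satisfy $\xi'\circ v_k=L_0\circ\xi$. Since $\xi'$ is a covering away from $0$, uniqueness of lifts shows that they all equal a single map $v$. Now \eqref{chart_eq} and $M\circ\eta=\eta'\circ M$ show that $v$ commutes with $\omega$ and with every $\kappa\rho_k$, and hence with $\Gamma$. The map
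$$
\psi'\circ v\circ\psi^{-1}=\big(\Psi_0'\circ(\psi')^{-1}\big)^{-1}\circ M\circ\big(\Psi_0\circ\psi^{-1}\big)
$$
is a conformal automorphism of $\D$. It conjugates $\psi\gamma\psi^{-1}$ to $\psi'\gamma(\psi')^{-1}$ for every $\gamma\in\Gamma$. So $t$ and $t'$ have the same Teichm\"uller coordinates.

Fix $j\leq r$. The conformal automorphism $(\chi_j'^{\,+})^{-1}\circ M\circ\chi_j^+$ of $\D$ fixes $0$ and $\frac12$, so it is the identity. Applying $L_0$ to the relation $\cR_0\circ\eta\circ\chi_j^+=\cR_0\circ\chi_j^+\circ B_j$ then gives $\chi_j'\circ B_j'=\chi_j'\circ B_j$. Hence $B_j=B_j'$, and $t=t'$.
\end{proof}

\end{document}
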